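# A dimension-free quantitative Payne–Weinberger inequality with sharp second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<p<\infty$ we improve the bound $(\pi_p/D)^p$ for the first Neumann eigenvalue of the $p$-Laplacian on a convex set of diameter $D$. The improvement holds for all log-concave weights, and its constant depends only on $p$. We also find the optimal second term near equality. It is the value of a transport problem on the cross-section. For thin planar domains of width $w$, the optimal correction factor is $1+(p/6+o(1))\,w^2/D^2$.

## 1. Introduction

Fix $1<p<\infty$. Let $\mu$ be a probability measure on $\mathbb R^n$, $n\ge2$, with a log-concave density and compact support $K$ of diameter $D$. Put

$$\lambda_p(\mu)=\inf_u\frac{\int|\nabla u|^p\,d\mu}{\min_{s\in\mathbb R}\int|u-s|^p\,d\mu},\qquad \pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)},\qquad \delta(\mu)=\frac{D^p\lambda_p(\mu)}{\pi_p^p}-1,$$

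where $u\in C^1(\mathbb R^n)$ is nonconstant on $K$. If $\mu$ is proportional to $\phi\,dx$ on a convex domain $\Omega$, then by density of smooth functions $\lambda_p(\mu)$ is the first nontrivial weighted Neumann eigenvalue. We then write $\lambda_p(\Omega,\phi)$, or $\lambda_p(\Omega)$ if $\phi=1$.

### Known results

The inequality $\delta(\mu)\ge0$ was proved for constant weights by Payne and Weinberger [PW] and Bebendorf [Be] when $p=2$, and by Esposito, Nitsch and Trombetti [ENT] when $p\ge2$. Valtorta [Va] treated all $p>1$. Ferone, Nitsch and Trombetti [FNT] treated all $p>1$ and all log-concave weights.

Hang and Wang [HW] conjectured a remainder of order $w^2$ for planar domains and $p=2$. This was proved by Amato, Bucur and Fragalà [ABF1] and by Wang and Xu [WX]. The strongest general result I know is [ABF2, Theorem 1]. If $\phi^{1/m}$ is concave and $a_1\ge\dots\ge a_n$ are the semiaxes of the John ellipsoid of $\Omega$, then

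$$\lambda_p(\Omega,\phi)\ge\Big(\frac{\pi_p}{D}\Big)^p+K_0(p,n,m)\frac{a_2^2}{D^{p+2}}.\tag{1}$$

That paper shows that (1) fails for general log-concave weights, proves a non-quantitative stability theorem, and leaves the optimal constant open.

Three recent results are related but give different information.

- Li, Sun and Wang [LSW] prove $\lambda_2(\Omega)\ge\pi^2/L^2$ for elongated planar domains, where $L$ is the long side of a minimum-area enclosing rectangle. This gives no gain when $L=D$.
- Hu [Hu] compares thin domains with one-dimensional models for $p=2$, with a dimension-dependent quadratic error.
- The solution of the KLS conjecture (see [BKL]) determines $\lambda_2(\mu)$ up to a universal factor, which does not control $\delta(\mu)$ near zero.

### New results

Let $X$ have law $\mu$. For a unit vector $e$, let $P_e$ be the orthogonal projection onto $e^\perp$. Define the transverse variance

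$$\tau(\mu)=\min_{|e|=1}\mathbb E|P_e(X-\mathbb EX)|^2 .$$

It is the sum of all eigenvalues of the covariance matrix except the largest. The total variation norm of a measure is written $\|\cdot\|$.

**Theorem 1.** *There are a unit vector $e$ and an interval $I\supset e\cdot K$ of length $D$ such that*

$$D^{-2}\,\mathbb E|P_e(X-\mathbb EX)|^2+\|\operatorname{Law}(e\cdot X)-\operatorname{Unif}(I)\|^2\le C_p\,\delta(\mu),$$

*where $C_p$ depends only on $p$. In particular, with $c_p=1/C_p$,*

$$\lambda_p(\mu)\ge\Big(\frac{\pi_p}{D}\Big)^p\Big(1+c_p\frac{\tau(\mu)}{D^2}\Big).\tag{2}$$

*Moreover, $\mu$ is within quadratic Wasserstein distance $D\sqrt{C_p\delta(\mu)}$ of the uniform measure on a segment of length $D$.*

For a compactly supported probability measure $\rho$, define

$$\mathcal M(\rho)=\max\{\mathbb E|Y-Y'|^2:\ Y\sim\rho,\ Y'\sim\rho\},\qquad \mathcal T(\mu)=\min_{|e|=1}\mathcal M(\operatorname{Law}(P_eX)).$$

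The maximum is over all couplings. We have $2\tau\le\mathcal T\le4\tau$, and $\mathcal T=4\tau$ if $\mu$ is centrally symmetric.

**Theorem 2.** *(a) For every $\epsilon>0$ there is $\delta_0=\delta_0(p,\epsilon)>0$, independent of $n$ and $\mu$, such that*

$$\delta(\mu)\ge\min\Big\{\delta_0,\ \Big(\frac p2-\epsilon\Big)\frac{\mathcal T(\mu)}{D^2}\Big\}.$$

*(b) The constant $p/2$ is optimal for every cross-section. Let $\rho$ have a compactly supported log-concave density on $\mathbb R^{n-1}$. Take the product of $\operatorname{Unif}[-\frac12,\frac12]$ with the dilate of $\rho$ by $s$. By rounding its two ends one obtains log-concave measures $\mu_s$ such that, as $s\to0$,*

$$D(\mu_s)\to1,\qquad \mathcal T(\mu_s)\sim s^2\mathcal M(\rho),\qquad \delta(\mu_s)\sim\tfrac p2s^2\mathcal M(\rho).$$

Let $\omega_k$ be the volume of the Euclidean unit ball $B^k$.

**Corollary 3.** *Let $\Omega\subset\mathbb R^n$ be a bounded convex domain.*

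*(a) The optimal constant in (1) lies between $c_p(n+m)^{-2}$ and $C_p(n+m)^{-2}$, where $m=0$ stands for constant weights. The lower bound remains valid with $a_2^2+\dots+a_n^2$ in place of $a_2^2$.*

*(b) Define $R$ by $|\Omega|=\omega_{n-1}R^{n-1}D$. As $R/D\to0$, uniformly in $n$,*

$$\lambda_p(\Omega)\ge\Big(\frac{\pi_p}{D}\Big)^p\Big(1+\Big(2p\,\frac{n-1}{n+1}-o(1)\Big)\frac{R^2}{D^2}\Big).$$

*(c) If $n=2$ and $w$ is the minimal width of $\Omega$, then as $w/D\to0$,*

$$\lambda_p(\Omega)\ge\Big(\frac{\pi_p}{D}\Big)^p\Big(1+\Big(\frac p6-o(1)\Big)\frac{w^2}{D^2}\Big).$$

*The constants in (b) and (c) are optimal.*

Thus the optimal Hang–Wang remainder for thin domains is $\frac{\pi^2}{3}w^2/D^4$, one third of the value for rectangles.

The $o(1)$ in (c) cannot be dropped for all $p$. Indeed, on a disc the test function $x_1$ gives $\delta=O(\sqrt p)$ as $p\to\infty$. We do not determine the exact best constant over domains of arbitrary thickness.

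### Method

We decompose $\mu$ into one-dimensional measures, called needles, by the bisection method of [PW]. As in [ABF1], the gain arises because long, almost parallel needles in a set of given diameter must be close together.

To make the needles almost parallel in every dimension, we first split $\mu$ into Gaussian tilts in the transverse directions. This is a fixed-time version of Eldan's stochastic localization [El]. For the right choice of axis, its cost is quadratic in the transverse variance and can be absorbed.

Below, $c,C>0$ depend only on $p$ unless a subscript indicates otherwise. We write $\mathcal U$ for Lebesgue measure on $[0,1]$.

## 2. Standard facts

All constants in this section are independent of the dimension.

**(F1)** Log-concavity of measures is preserved by affine maps, restriction to convex sets and weak limits. A log-concave measure has a log-concave density on the affine hull of its support [Bor]. A log-concave probability density $f$ on $\mathbb R$ satisfies $\frac1{12}\le(\sup f)^2\operatorname{Var}(f)\le1$.

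**(F2)** For a log-concave random vector $Z$ and $k<\infty$, we have $\|Z\|_{L^k}\le C_k\|Z\|_{L^2}$ [Bor] and $\|Z\|_{L^2}\le C\exp\mathbb E\log|Z|$ [La]. The second inequality shows that $\mathbb P(|Z|\le r)\ge\alpha>0$ implies $\|Z\|_{L^2}\le C_\alpha r$.

**(F3)** For a log-concave probability measure $\nu$, by [KLS, Bob],

$$\int\Big|u-\int u\,d\nu\Big|\,d\nu\le C(\operatorname{tr}\operatorname{Cov}\nu)^{1/2}\int|\nabla u|\,d\nu .$$

**(F4)** *Fix $M$. The functions $|u|^p$ are uniformly integrable over all pairs $(\nu,u)$ in which $\nu$ is a log-concave probability measure with support of diameter at most $1$, and $\int(|u|^p+|\nabla u|^p)\,d\nu\le M$.*

Indeed, [Bob, Theorem 1.1] gives $2\nu^+(A)\ge\nu(A)\log(1/\nu(A))$, where $\nu^+$ is the boundary measure. Since $\nu(|u|^p>s)\le M/s$, the coarea inequality gives, for $s>M$,

$$\log(s/M)\int(|u|^p-s)_+\,d\nu\le2\int\big|\nabla|u|^p\big|\,d\nu\le2pM .$$

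**(F5)** Let $f$ be log-concave on $[0,1]$ and let $\varepsilon=\int_0^1|f-1|$ be small. Then $f\le1+C\varepsilon$. Also $f\to1$ locally uniformly on $(0,1)$ as $\varepsilon\to0$.

To see this, note that each subinterval of length $r$ contains a point where $|f-1|\le\varepsilon/r$. Then interpolate and extrapolate the concave function $\log f$ from such points.

## 3. One dimension

**Lemma 4.** *There is $\eta_0=\eta_0(p)\in(0,\frac12)$ with the following property. Let $\nu=e^{-V}dx$ be a probability measure on $[0,\ell]$, where $\ell\le1$ and $V-\kappa x^2/2$ is convex for some $\kappa\ge0$. Put $L=\pi_p\lambda_p(\nu)^{-1/p}$ and $\eta=1-L$. Then $L\le\ell$. If $\eta<\eta_0$, then*

$$\kappa\le C\eta,\qquad\|\nu-\mathcal U\|\le C\sqrt\eta .$$

*Proof.* We may assume that $V$ is smooth on $[0,\ell]$. In general, restrict to slightly smaller intervals and mollify. The conclusions pass to the limit because $\lambda_p$, an infimum of continuous functions of $\nu$, is upper semicontinuous.

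Let $u\in W^{1,p}(0,\ell)$ be a minimizer and write $\lambda=\lambda_p(\nu)$. The function $\tilde u(x)=\int_0^x|u'|$ satisfies $|\tilde u(x)-\tilde u(x_0)|\ge|u(x)-u(x_0)|$ for all $x,x_0$, so it is also a minimizer. We may therefore take $u$ nondecreasing, with $\int|u|^{p-2}u\,d\nu=0$. The Euler–Lagrange equation is

$$e^{-V(x)}u'(x)^{p-1}=-\lambda\int_0^x|u|^{p-2}u\,d\nu .$$

Hence $u(0)<0<u(\ell)$, $u'(0)=u'(\ell)=0$, and $u'>0$ on $(0,\ell)$. Applying this to $\tilde u$ gives a fact needed later:

$$\text{every minimizer has nonzero derivative a.e., and hence is nonzero a.e.}\tag{3}$$

We use a Riccati–Prüfer substitution (compare [FNT, Va]). Let $k=(\lambda/(p-1))^{1/p}$ and $r=ku/u'$. Then

$$r'=k(1+|r|^p)-\frac{V'r}{p-1},\qquad r(0+)=-\infty,\quad r(\ell-)=+\infty .$$

Set $I_p=\int_{\mathbb R}(1+|s|^p)^{-1}ds$, so that $I_p=kL$. Define

$$\Theta(r)=\frac1{I_p}\int_{-\infty}^r\frac{ds}{1+|s|^p},\qquad S(\Theta(r))=\frac{r}{(p-1)I_p(1+|r|^p)},\qquad\Phi(\theta)=\int_\theta^1S .$$

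The function $S$ is continuous on $[0,1]$, odd about $\frac12$ and positive on $(\frac12,1)$. It satisfies $S(\theta)\sim1-\theta$ as $\theta\to1$. So $\Phi>0$ on $(0,1)$ and $\Phi(0)=\Phi(1)=0$.

The angle $\vartheta=\Theta(r)$ satisfies

$$1-L\vartheta'=LV'S(\vartheta),\qquad\vartheta(0)=0,\quad\vartheta(\ell)=1 .$$

Write $1-L\vartheta'=(1-L\vartheta')^2+L^2V'S(\vartheta)\vartheta'$ and integrate the last term by parts. This gives the exact identity

$$\ell-L=\int_0^\ell(1-L\vartheta')^2\,dx+L^2\int_0^\ell V''\,\Phi(\vartheta)\,dx .\tag{4}$$

Thus $L\le\ell$, and both terms on the right are at most $\eta$. By Cauchy–Schwarz, $|x-L\vartheta(x)|\le\sqrt\eta$, so $|x-\vartheta(x)|\le2\sqrt\eta$.

Now let $\eta$ be small. Then $\Phi(\vartheta)\ge c$ on $[\frac14,\frac34]$, and (4) gives $\kappa\le C\eta$.

Let $d(x)=\min(x,1-x)$ and $J=\{d\ge4\sqrt\eta\}\subset[0,\ell]$. On $J\cap\{d\le\frac14\}$ we have $|S(\vartheta)|\ge c\,d$. By (4), the integral of $d^2V'^2$ over this set is at most $C\eta$. In particular, $|V'|\le C\sqrt\eta$ at some point of $[\frac18,\frac14]$ and at some point of $[\frac34,\frac78]$. Since $V'$ is monotone, the same bound holds throughout $[\frac14,\frac34]$. Therefore

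$$\int_J|V-V(\tfrac12)|\le\int_Jd\,|V'|\le C\sqrt\eta,\qquad V-V(\tfrac12)\ge-C\sqrt\eta\ \text{ on }[0,\ell].$$

It follows that $e^{V(1/2)-V}1_{[0,\ell]}$ is within $C\sqrt\eta$ of $1$ in $L^1(0,1)$. Normalizing this function finishes the proof. ∎

## 4. Needles with a common direction

By scaling, assume $D=1$. Call $(\mu,u)$ an *admissible pair* if $u\in C^1(\mathbb R^n)$ and, with $g=|u|^{p-2}u$,

$$\int|u|^p\,d\mu=1,\qquad\int g\,d\mu=0,\qquad\int|\nabla u|^p\,d\mu=\pi_p^p(1+\delta),\qquad\delta\le1 .$$

By [FNT], $\delta\ge0$. If $\delta(\mu)<1$, then $\delta(\mu)$ is the infimum of these numbers $\delta$.

Choose a unit vector $e$ such that $\int x\,g\,d\mu\in\mathbb Re$, and write $P=P_e$. Translate so that $e\cdot K\subset[0,1]$. Put

$$X_1=e\cdot X,\qquad y(x)=P(x-\mathbb EX),\qquad Y=y(X),\qquad\sigma=\mathbb E|Y|^2 .$$

Then $|y|\le1$ on $K$, $0<\sigma\le1$, and

$$\int g\,d\mu=0,\qquad\int g\,y\,d\mu=0.\tag{5}$$

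Fix $t>0$. Let $\mathcal L$ be the set of probability measures $\nu$ on $K$ for which $e^{t|Px|^2/2}\nu$ is log-concave. It is weakly compact by (F1). A *needle* is an element of $\mathcal L$ supported on a line. The needles form a closed subset of $\mathcal L$. On $\mathcal L$ define the continuous functions

$$G(\nu)=\min_s\int|u-s|^p\,d\nu,\qquad H(\nu)=\int|u|^p\,d\nu,\qquad Q(\nu)=\pi_p^{-p}\int|\nabla u|^p\,d\nu .$$

**Lemma 5.** *For $0<t\le t_1$ there is a random needle $\nu$ with $\mathbb E\nu=\mu$ and*

$$0\le\zeta:=\mathbb E(H-G)=1-\mathbb EG\le C_{t_1}t^2\sigma^2 .$$

*Proof. Step 1: bisection.* We claim that every absolutely continuous $\rho\in\mathcal L$ is the mean of a random needle with $\mathbb EG=G(\rho)$.

Let $b$ be the barycenter of $\rho$, let $\Lambda(\rho)$ be the second largest eigenvalue of its covariance, and let $s$ attain $G(\rho)$. Consider unit vectors $\xi$ in the plane spanned by two leading eigenvectors. The integral of $|u-s|^{p-2}(u-s)\,d\rho$ over $\{\xi\cdot(x-b)>0\}$ is continuous and odd in $\xi$. So it vanishes for some $\xi$.

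Cut $\rho$ along this hyperplane. Both normalized halves lie in $\mathcal L$ and have the same optimal $s$. Hence the average of $G$, weighted by mass, is unchanged. The average of $\operatorname{tr}\operatorname{Cov}$ drops by the variance of the two barycenters, which is at least

$$\Big(\int|\xi\cdot(x-b)|\,d\rho\Big)^2\ge\Big(\int|\xi\cdot(x-b)|^2\,d\rho\Big)^2\ge\Lambda(\rho)^2 .$$

Repeat the cut on all pieces. The averages of $\Lambda^2$ over successive generations are summable, so they tend to zero. A weak limit point of the corresponding laws on $\mathcal L$ is supported on $\{\Lambda=0\}$, that is, on needles. This proves the claim.

As $\nu$ ranges over all random needles, the pairs $(\mathbb E\nu,\mathbb EG)$ form a compact convex set. This set therefore contains every mixture of the pairs $(\rho,G(\rho))$.

*Step 2: Gaussian tilts.* Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and put

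$$\chi_z(x)=\exp\big(\sqrt t\,z\cdot y-t|y|^2/2\big).$$

Since $\int\chi_z\,d\gamma(z)=1$, the measure $\mu$ is a mixture of the normalizations of the measures $\chi_z\mu$. These lie in $\mathcal L$. Step 1 gives a random needle with mean $\mu$ and

$$\zeta=\int\Big[\max_s\int(|u|^p-|u-s|^p)\,\chi_z\,d\mu\Big]d\gamma(z).$$

By (F4) there is $M=M(p)$ such that $E_0=\{\frac14\le|u|^p\le M\}$ has $\mu(E_0)\ge c$. Let $r=\min(p,2)$ and $r'=r/(r-1)\ge2$. The quantity $|u-s|^p-|u|^p+pgs$ is positive for $s\ne0$. On $E_0$ it is comparable to $s^2$ for small $s$ and to $|s|^p$ for large $s$. So

$$|u|^p-|u-s|^p\le pgs-c\min(s^2,|s|^r)\,1_{E_0}.$$

Put $A(z)=\int g\chi_z\,d\mu$ and $B(z)=\int_{E_0}\chi_z\,d\mu$. Maximizing in $s$ gives

$$\zeta\le C\int\big(A^2B^{-1}+|A|^{r'}B^{1-r'}\big)\,d\gamma .\tag{6}$$

Let $1\le k<\infty$. By Taylor's formula in the variable $\sqrt t\,|y|$,

$$\|\chi_z(x)-1-\sqrt t\,z\cdot y\|_{L^k(\gamma)}\le C_{k,t_1}t|y|^2 .$$

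By (5), subtracting $1+\sqrt t\,z\cdot y$ from $\chi_z$ does not change $A$. Minkowski's inequality, Hölder's inequality and (F2) then give

$$\|A\|_{L^k(\gamma)}\le C_{k,t_1}t\int|g||y|^2\,d\mu\le C_{k,t_1}t\sigma .$$

By Jensen's inequality, $B(z)\ge\mu(E_0)\exp(\sqrt t\,z\cdot y_0-t/2)$, where $y_0$ is the mean of $y$ on $E_0$. Since $|y_0|\le1$, we get $\|1/B\|_{L^k(\gamma)}\le C_{k,t_1}$. Now apply Cauchy–Schwarz in (6), and use $r'\ge2$ and $t\sigma\le t_1$. ∎

From now on $\nu$ is this random needle, and $X$ is realized with conditional law $\nu$. Let $\eta=\eta(\nu)\in[0,1]$ be as in Lemma 4, with $\eta=1$ for point masses. It is measurable, by semicontinuity of $\lambda_p$. Since $(1-\eta)^{-p}\ge1+p\eta$, and $G=0$ on point masses,

$$Q-G\ge pG\eta,\qquad p\,\mathbb E[G\eta]\le\mathbb E(Q-G)=\delta+\zeta=:\Delta .\tag{7}$$

Write $\bar\nu$ for the image of $\nu$ under $x\mapsto e\cdot x$.

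**Lemma 6.** *Every needle satisfies*

$$\|\bar\nu-\mathcal U\|\le C_t\sqrt\eta .\tag{8}$$

*If $x,x'$ lie in the supports of two needles with $\eta,\eta'<\eta_0$, then*

$$|P(x-x')|\le(1+Ct^{-1/2})\sqrt{\eta+\eta'} .\tag{9}$$

*Proof.* For $\eta\ge\eta_0$, (8) is trivial. So consider a needle with $\eta<\eta_0$. Orient its support $[a,b]$ so that $h=e\cdot(b-a)\ge0$, and put $\ell=|b-a|$ and $q=|P(b-a)|$.

Lemma 4 applies with $\kappa=tq^2/\ell^2$. Since $\ell\ge1-\eta\ge\frac12$,

$$q^2\le C\eta/t,\qquad1-h=1-\ell+\frac{q^2}{\ell+h}\le(1+C/t)\eta .\tag{10}$$

By Lemma 4, $\nu$ is within $C\sqrt\eta$ of $\operatorname{Unif}[a,b]$. The projection of $\operatorname{Unif}[a,b]$ is at distance $2(1-h)$ from $\mathcal U$. This proves (8).

For a second needle $[a',b']$ we have $e\cdot(b-a')+e\cdot(b'-a)=h+h'$. By symmetry, assume $e\cdot(b-a')\ge(h+h')/2$. Since $|b-a'|\le1$,

$$|P(b-a')|^2\le1-\tfrac14(h+h')^2\le(1-h)+(1-h').$$

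Finally $|P(x-x')|\le|P(b-a')|+q+q'$, so (10) gives (9). ∎

**Proposition 7.** *Every admissible pair satisfies $\sigma\le C\delta$.*

*Proof.* Let $t\le1$. We first show that $\sigma\le C\Delta/t$. This is trivial if $4\Delta\ge\eta_0$.

Otherwise, let $\mathcal A=\{\eta\le4\Delta\}$. By (7), $\mathbb E[G1_{\mathcal A^c}]\le\frac14$. Also $\mathbb EG\ge1-\Delta\ge\frac34$. Hence

$$\mathbb E\big[|u(X)|^p1_{\mathcal A}\big]\ge\mathbb E[G1_{\mathcal A}]\ge\tfrac12,$$

and (F4) gives $\mathbb P(\mathcal A)\ge c$. By (9), on $\mathcal A$ the vector $Y$ lies in a fixed ball of radius $C\sqrt{\Delta/t}$. Call its center $y_1$. Applying (F2) to $Y-y_1$ gives $\sigma\le\mathbb E|Y-y_1|^2\le C\Delta/t$.

By Lemma 5, it follows that

$$\sigma\le C\delta/t+Ct\sigma^2\qquad(0<t\le1).$$

The number $\sigma\le1$ does not depend on $t$. Choose $t=t(p)$ with $Ct\le\frac12$ and absorb the last term. ∎

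Since $\tau(\mu)\le\sigma$, this proves (2). No compactness argument enters its constant.

## 5. Almost all needles carry the same mass

Estimate (7) is weighted by $G$. To obtain sharp constants, we show that this weight is asymptotically equal to $1$.

Let $f$ be the density of $X_1$. Let $\hat u(s)=\mathbb E[u(X)\mid X_1=s]$, extended by zero where $f=0$. Apply (F3) to the conditional laws given $X_1$. Hölder's inequality, (F2) and Proposition 7 then give

$$\mathbb E|u(X)-\hat u(X_1)|\le C\|Y\|_{L^{\max(2,p')}}\|\nabla u\|_{L^p(\mu)}\le C\sqrt\delta,\tag{11}$$

where $p'=p/(p-1)$.

**Lemma 8.** *Fix $t>0$ and a sequence of admissible pairs, in arbitrary dimensions, with $\delta_j\to0$. Along a subsequence:*

*(i) $\hat u_j$ converges in measure on $[0,1]$ to a continuous function $v$ that is nonzero a.e.;*

*(ii) $\mathbb E\eta\to0$ and $\mathbb E|G-1|\to0$.*

*Proof.* By Lemma 5 and Proposition 7, $\zeta_j=O(\delta_j^2)$. By (7) and (11), the nonnegative variable

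$$\Xi=(Q-G)+(H-G)+\int|u_j(x)-\hat u_j(e\cdot x)|\,d\nu$$

has mean tending to zero.

The variables $H=\mathbb E[|u_j(X)|^p\mid\nu]$ have mean one and are uniformly integrable by (F4). So for a fixed $M$ and all large $j$, the event

$$\mathcal A_j=\{\tfrac12\le H\le M,\ \ \Xi\le\sqrt{\mathbb E\Xi}\}$$

has probability at least $c$. On this event $\eta\to0$ uniformly by (7), and so $\|\bar\nu-\mathcal U\|\to0$ by (8). Thus $\operatorname{Var}X_1\ge\mathbb E\operatorname{Var}(\bar\nu)\ge c$, and (F1) gives

$$f_j\le C.\tag{12}$$

Choose one needle $\nu_j\in\mathcal A_j$, and write $u_j(x)=v_j(e\cdot x)$ on its support. Passing to a subsequence, $G(\nu_j)$, $H(\nu_j)$ and $Q(\nu_j)$ have a common limit $H_*\in[\frac12,M]$.

We have $|v_j'|\le|\nabla u_j|/h_j$, and $h_j\to1$ by (10). By (F5), the densities of $\bar\nu_j$ tend to $1$ locally uniformly. So $v_j$ is bounded in $W^{1,p}_{\rm loc}(0,1)$. A subsequence converges locally uniformly to a function $v$ with

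$$\int_0^1|v'|^p\le\pi_p^pH_* .$$

Applying (F4) to $(\nu_j,u_j)$, we get for each $s\in\mathbb R$

$$\int_0^1|v-s|^p=\lim_j\int|v_j-s|^p\,d\bar\nu_j\ge H_*,$$

with equality at $s=0$. Hence $v$ is a minimizer for $\lambda_p(\mathcal U)=\pi_p^p$. It is continuous on $[0,1]$, and it is nonzero a.e. by (3). Since $\int|v_j-\hat u_j|\,d\bar\nu_j\to0$, statement (i) follows.

By (i), (11) and (12), $u_j(X)-v(X_1)\to0$ in probability. By (F4), $|u_j(X)|^p-|v(X_1)|^p\to0$ in $L^1$. Conditioning on $\nu$ and using $\zeta_j\to0$, we obtain

$$\mathbb E\Big|G-\int|v|^p\,d\bar\nu\Big|\to0 .\tag{13}$$

Together with (7), this gives $\mathbb E[|v(X_1)|^p\eta]\to0$. By (12), for each $r>0$,

$$\mathbb E\eta\le C\,\mathcal U(|v|\le r)+r^{-p}\,\mathbb E[|v(X_1)|^p\eta].$$

Letting $j\to\infty$ and then $r\to0$ shows that $\mathbb E\eta\to0$. Now (8) and (13) give $\mathbb E|G-H_*|\to0$. Since $\mathbb EG\to1$, we have $H_*=1$. ∎

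## 6. Proof of Theorem 1

We claim that every admissible pair satisfies

$$\varepsilon:=\int_0^1|f-1|\le C\sqrt\delta .\tag{14}$$

If not, there is a sequence of admissible pairs with $\alpha_j:=\sqrt{\delta_j}/\varepsilon_j\to0$. In particular $\delta_j\to0$. Take $t=1$, pass to the subsequence given by Lemma 8, and drop the index $j$. By (8), $\varepsilon\le\mathbb E\|\bar\nu-\mathcal U\|\to0$.

Put $\mathcal B=\{G\le\alpha\}$, $\beta=\mathbb P(\mathcal B)$ and $\mu_{\mathcal B}=\mathbb E[\bar\nu1_{\mathcal B}]$. By (7) and (8),

$$\|f\mathcal U-\mu_{\mathcal B}-(1-\beta)\mathcal U\|\le C\,\mathbb E[\sqrt\eta\,1_{\mathcal B^c}]\le C\sqrt{\delta/\alpha}=o(\varepsilon).$$

Hence $\varepsilon\le2\beta+o(\varepsilon)$. So eventually $\varepsilon\le3\beta$, and $\sqrt\delta=o(\beta)$. By (F5), $f-1+\beta\le C\beta$. Therefore, uniformly over Borel sets $Z$,

$$\mu_{\mathcal B}(Z)\le C\beta\,\mathcal U(Z)+o(\beta).\tag{15}$$

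On the other hand, $\mathbb E[|u(X)|^p1_{\mathcal B}]\le\alpha\beta+\zeta=o(\beta)$. Hölder's inequality and (11) give $\int|\hat u|\,d\mu_{\mathcal B}=o(\beta)$. So for each fixed $r>0$,

$$\mu_{\mathcal B}(|\hat u|\le r)=\beta-o(\beta).$$

Insert this in (15) and use Lemma 8(i). We get $1\le C\,\mathcal U(|v|\le2r)$ for every $r>0$. This is impossible, since $v\ne0$ a.e. So (14) holds.

The first assertion of Theorem 1 is trivial if $\delta(\mu)\ge\frac12$. Otherwise $\delta(\mu)>0$ by (2), so we can choose an admissible pair with $\delta\le2\delta(\mu)$. Proposition 7 and (14) then give the assertion.

For the Wasserstein bound, let $F$ be the distribution function of $X_1$. Then $|F(s)-s|\le\varepsilon$ on $[0,1]$. The vector $F(X_1)e+P\,\mathbb EX$ is uniform on a unit segment, and its mean square distance from $X$ is at most $\varepsilon^2+\sigma$. ∎

## 7. Proof of Theorem 2

**Part (a).** Suppose the statement fails for some $\epsilon>0$. Then there are admissible pairs with

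$$\delta_j\to0,\qquad0<\delta_j<(\tfrac p2-\epsilon)\,\mathcal T(\mu_j).\tag{16}$$

Fix a large $t$ and a small $\alpha>0$. By Lemma 8, along a subsequence the event $\mathcal A=\{G\ge1-\alpha,\ \eta<\eta_0\}$ has probability tending to $1$. Since $\zeta_j=O(\delta_j^2)$, (7) gives

$$\mathbb E[\eta1_{\mathcal A}]\le\frac{(1+o(1))\,\delta_j}{p(1-\alpha)} .$$

By the gluing lemma, we can couple $(X,\nu)$ with a copy $(X',\nu')$ so that $\mathbb E|Y-Y'|^2=\mathcal M(\operatorname{Law}Y)$. On $\mathcal A\cap\mathcal A'$ use (9). On the complement use Cauchy–Schwarz and (F2). This gives

$$\mathcal T(\mu_j)\le\mathbb E|Y-Y'|^2\le2(1+Ct^{-1/2})^2\,\mathbb E[\eta1_{\mathcal A}]+C\sigma_j\sqrt{\mathbb P(\mathcal A^c)} .$$

By Proposition 7, the last term is $o(\delta_j)$. Hence

$$\limsup_j\frac{\mathcal T(\mu_j)}{\delta_j}\le\frac{2(1+Ct^{-1/2})^2}{p(1-\alpha)} .$$

For large $t$ and small $\alpha$, this contradicts (16).

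**Part (b).** Let $\Sigma$ be the support of $\rho$. Kantorovich duality [Vi, Theorem 5.10] provides a continuous convex function $\psi\ge0$ on $\Sigma$ with

$$\psi(y)+\psi(y')\ge|y-y'|^2,\qquad2\int\psi\,d\rho=\mathcal M(\rho).\tag{17}$$

Indeed, each of the two optimal potentials can be taken to be a supremum of functions $|y-y'|^2-\text{const}$, and we let $\psi$ be their average.

For small $s$, define the convex body

$$K_s=\{(x,sy):\ y\in\Sigma,\ \ 2|x|\le1-s^2\psi(y)\}.$$

Let $\mu_s$ be the normalized restriction to $K_s$ of the product measure in the statement. By (17), the squared distance between two points of $K_s$ is at most

$$\Big(1-\tfrac{s^2}2\big(\psi(y)+\psi(y')\big)\Big)^2+s^2|y-y'|^2\le1+O(s^4).$$

So $D(\mu_s)\le1+O(s^4)$, and clearly $D(\mu_s)\to1$.

Let $U$ be the odd first Neumann eigenfunction on $[-\frac12,\frac12]$, with $\int|U|^p=1$. The function $(p-1)|U'|^p+\pi_p^p|U|^p$ is constant. Integrating shows that its value is $p\pi_p^p$, so $|U|^p\le p$.

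Use $U(x)$ as a test function. By symmetry, the optimal constant to subtract is $0$. A total length $s^2\psi(y)$ has been removed from each fiber, so

$$\lambda_p(\mu_s)\le\frac{\pi_p^p}{1-ps^2\int\psi\,d\rho},\qquad\text{hence}\qquad\delta(\mu_s)\le\tfrac p2s^2\mathcal M(\rho)+O(s^4).\tag{18}$$

It remains to compute $\mathcal T(\mu_s)$. Let $\rho_s$ be the law of $y$ under $\mu_s$. Then $\rho_s\to\rho$, and so $\mathcal M(\rho_s)\to\mathcal M(\rho)$.

Couple $X,X'\sim\mu_s$ by coupling their $y$-coordinates optimally and taking their $x$-coordinates conditionally independent. The second moment matrix of $X-X'$ is block diagonal. Its first entry tends to $\frac16$, and its transverse block has trace $s^2\mathcal M(\rho_s)$. So for small $s$,

$$\mathbb E|P_e(X-X')|^2\ge s^2\mathcal M(\rho_s)\qquad\text{for every unit vector }e.$$

The choice $e=e_1$ gives the reverse bound for $\mathcal T$, so $\mathcal T(\mu_s)=s^2\mathcal M(\rho_s)$. Part (a) now supplies the lower bound matching (18). ∎

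## 8. Proof of Corollary 3

**Part (a), lower bound.** Put $N=n+m$. By the Borell–Brascamp–Lieb inequality, the marginal density $f$ in any direction is $\frac1{N-1}$-concave. If its support has length $W$, then $1\ge W\sup f/N$. By (F1), its variance is at least $W^2/(12N^2)$.

The length $W$ is at least the width of the John ellipsoid in that direction. So in the axes of that ellipsoid,

$$\operatorname{Cov}\mu\ge\frac{\operatorname{diag}(a_1^2,\dots,a_n^2)}{3N^2},\qquad\text{hence}\qquad\tau(\mu)\ge\frac{a_2^2+\dots+a_n^2}{3N^2}.$$

Now apply (2).

**Part (a), upper bound.** Put $k=n-2$ and

$$\Sigma_0=\{(2r-1,z):\ 0\le r\le1,\ \ z\in(1-r)[-1,1]^k+rB^k\}.$$

Then $B^{n-1}\subset\Sigma_0\subset[-1,1]^{n-1}$. Give $\Sigma_0$ the weight $(1-r)^m$. By Steiner's formula, the density of $r$ is proportional to

$$(1-r)^m\sum_{i=0}^k\binom ki(1-r)^{k-i}(r/2)^i\,\omega_i .$$

Since $\omega_0=1$ and $\omega_i\le6$, this lies between $(1-r)^{m+k}$ and $6(1-r/2)^{m+k}$. Hence $\mathbb Er^2\le C/N^2$.

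Multiply the coordinates $z$ by $N^{-2}$, and call the resulting probability measure $\rho$. Then $\mathcal M(\rho)\le4\operatorname{tr}\operatorname{Cov}\rho\le C/N^2$. By (18), $\delta(\mu_s)\le Cs^2/N^2$ for small $s$.

After the diagonal scalings are undone, $K_s$ converges to $[-\frac12,\frac12]\times\Sigma_0$. This body lies in the box $[-\frac12,\frac12]\times[-1,1]^{n-1}$ and contains the John ellipsoid of that box. So the two have the same John ellipsoid. By continuity and affine equivariance of the John ellipsoid, $a_2(K_s)\sim s$. Thus $K_0\le C/N^2$.

**Part (b).** Put $k=n-1$, and let $\rho$ be any hyperplane projection of the uniform measure on $\Omega$. Its density is at most $D/|\Omega|=1/(\omega_kR^k)$.

With $\psi$ as in (17), the set $\{\psi\le s\}$ has diameter at most $\sqrt{2s}$. The isodiametric inequality gives $\rho(\psi\le s)\le(s/(2R^2))^{k/2}$. Therefore

$$\mathcal M(\rho)\ge2\int_0^{2R^2}\Big(1-\Big(\frac{s}{2R^2}\Big)^{k/2}\Big)ds=\frac{4k}{k+2}R^2 .$$

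Theorem 2(a) gives the inequality. The uniform measure on $B^k$ has $\mathcal M=4k/(k+2)$, so Theorem 2(b) shows that the constant is optimal.

**Part (c).** Let $D=1$ and $w\to0$. We may assume $\delta(\mu)\le pw^2/6$, since otherwise there is nothing to prove. By Theorem 1 and (F5), the marginal density $f$ in some direction $e$ satisfies $\sup f\le1+o(1)$.

The longest chord of $\Omega$ orthogonal to $e$ has length $|\Omega|\sup f$. This length is at least $w$, because $\overline\Omega-\overline\Omega\supset wB^2$. Thus

$$(1-o(1))\,w\le|\Omega|=2R\le w,$$

and (c) follows from (b).

For optimality, apply Theorem 2(b) with $\rho=\operatorname{Unif}[-\frac12,\frac12]$ and $\psi(y)=2y^2$. It shows that the constant $p/6$ is attained in the limit $w\to0$ by the domains

$$\{(x,y):\ |y|<w/2,\ \ |x|<\tfrac12-y^2\}.\qquad∎$$

## References

- [ABF1] V. Amato, D. Bucur, I. Fragalà, *The geometric size of the fundamental gap*, arXiv:2407.01341.
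- [ABF2] V. Amato, D. Bucur, I. Fragalà, *A sharp quantitative nonlinear Poincaré inequality on convex domains*, arXiv:2407.20373.
- [Be] M. Bebendorf, *A note on the Poincaré inequality for convex domains*, Z. Anal. Anwendungen 22 (2003).
- [BKL] P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
- [Bob] S. G. Bobkov, *Isoperimetric and analytic inequalities for log-concave probability measures*, Ann. Probab. 27 (1999), 1903–1921.
- [Bor] C. Borell, *Convex measures on locally convex spaces*, Ark. Mat. 12 (1974).
- [El] R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013).
- [ENT] L. Esposito, C. Nitsch, C. Trombetti, *Best constants in Poincaré inequalities for convex domains*, J. Convex Anal. 20 (2013).
- [FNT] V. Ferone, C. Nitsch, C. Trombetti, *A remark on optimal weighted Poincaré inequalities for convex domains*, arXiv:1207.0680.
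- [HW] F. Hang, X. Wang, *A remark on Zhong–Yang's eigenvalue estimate*, Int. Math. Res. Not. (2007).
- [Hu] Q. Hu, *A quadratic comparison of Neumann eigenvalues on thin convex domains in arbitrary dimension*, arXiv:2609.13710.
- [KLS] R. Kannan, L. Lovász, M. Simonovits, *Isoperimetric problems for convex bodies and a localization lemma*, Discrete Comput. Geom. 13 (1995), 541–559.
- [La] R. Latała, *On the equivalence between geometric and arithmetic means for log-concave measures*, in Convex Geometric Analysis, MSRI Publ. 34.
- [LSW] X. Li, J. Sun, K. Wang, *Minimum-area enclosing rectangles and the first Neumann eigenvalue of planar convex domains*, arXiv:2610.23439.
- [PW] L. E. Payne, H. F. Weinberger, *An optimal Poincaré inequality for convex domains*, Arch. Rational Mech. Anal. 5 (1960).
- [Va] D. Valtorta, *Sharp estimate on the first eigenvalue of the $p$-Laplacian*, Nonlinear Anal. 75 (2012).
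- [Vi] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
- [WX] H. Wang, G. Xu, *The first Neumann eigenvalue and the width*, arXiv:2407.13984.
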